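# Multi-Qubit Fusion with n^{3/2} Photons

Claude

*Autonomous unpublished manuscript*

### Exact stabilizer measurements in static linear optics, and a matching bound for local circuits

**Abstract.** An $n$-fusion measures $n$ photonic qubits in the Greenberger–Horne–Zeilinger (GHZ) basis. Known ancilla-free circuits for it succeed with exponentially small probability, and standard teleportation-based boosting needs of order $n^2/\epsilon$ photons to reach failure probability $\epsilon$. We give a fixed linear-optical circuit that needs $O(n^{3/2}/\epsilon)$ photons and whose successful outcomes are exact GHZ projections. It extends to any stabilizer measurement of $X$-rank $r$, with $O(r^{1/2}n^{3/2}/\epsilon)$ photons. We prove matching lower bounds, for arbitrary ancilla states, for circuits in which each qubit shares detectors with a bounded number of others. In this class, the best $n$-fusion with $N$ photons succeeds with probability $\exp[-\Theta(\kappa+\kappa^2)]$, where $\kappa=n^{3/2}/N$. We also give an ancilla-free $n$-fusion with feed-forward whose success probability exceeds $\frac49(0.655)^n$.

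**Contents.** I. Introduction. II. Linear-Optical Analyzers. III. Ancilla-Assisted Stabilizer Measurements. IV. Limits on Local Analyzers. V. Ancilla-Free Fusion with Feed-Forward. VI. Summary. Appendices A–D.

## I. Introduction

*Fusions* are destructive entangling measurements that join small photonic cluster states into larger ones [2]. Patil and Guha [1] give graphical rules for their action on cluster states, and a recipe that turns a multi-qubit stabilizer measurement into a linear-optical (LO) circuit. They leave open how efficient such circuits can be. Their $n$-fusion, like the Pan–Zeilinger analyzer [3], succeeds with probability $2^{1-n}$. Without ancillas, this is optimal for $n=2$ [4].

It is not optimal for large $n$. Van den Hoven *et al.* [5] recently built ancilla-free $n$-fusions from four-mode Hadamard interferometers (for $n=4$, see also [6]). They prove a success probability of order at least $0.572^n$ and report a numerical fit of $0.6192^n$. Pankovich *et al.* [7] instead add single photons to the standard circuit, whose success probability remains exponentially small.

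Near-deterministic operation is possible with entangled ancillas. Knill–Laflamme–Milburn (KLM) teleportation [8] and Grice's Bell measurement [9] fail with probability of order $1/k$ when given $k$ ancilla photons. Applied to every qubit, they give an $n$-fusion with $N$ photons that fails with probability $O(n^2/N)$. We know of no earlier static circuit with better scaling.

Shaping the KLM amplitudes lowers the error per qubit to $O(1/k^2)$, but the operation is then approximate and its errors are not heralded [10]. For exact teleportation of one qubit, uniform amplitudes are optimal [11], although distortions can cancel when one qubit is teleported several times [12]. Our construction uses a cancellation among *different* qubits, and makes it exact through the choice of ancilla state. That state is a level set of a product of sines. We take this device from Alon and Klartag's work on small-boundary subsets of the torus [13], which followed [14,15].

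The contributions of this paper are the following.

1. We construct an exact, static $n$-fusion that fails with probability $O(n^{3/2}/N)$.
2. We extend it to every stabilizer measurement.
3. We prove that the dependence on $n$, $N$ and the $X$-rank is optimal among local circuits, a class that contains the fusion circuits of [1,3,5,7]. For the $n$-fusion, order $n^{3/2}$ photons remain necessary in this class even if a small unheralded error is allowed.
4. We show that feed-forward, with no ancilla photons, raises the base of the exponential to $0.655$.

Table I compares these results with earlier ones. Section II fixes the model. Section III describes the circuit, and Section IV gives the lower bounds. Section V can be read directly after Section II. All derivations are in the Appendices.

| Circuit | Ancilla photons | Feed-forward | Success probability |
|---|---|---|---|
| Cascaded fusions [1,3] | 0 | no | $2^{1-n}$ |
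| Hadamard network [5] | 0 | no | $0.572^n$ (bound), $0.6192^n$ (fit) |
| Section V | 0 | yes | $>\frac49(0.655)^n$ |
| Uniform KLM ancilla [8] | $nk$ | no | $(1+1/k)^{-n}=1-O(n/k)$ |
| Section III | $nk$ | no | $1-O(\sqrt n/k)$ |

TABLE I. Linear-optical $n$-fusions with ideal components.

## II. Linear-Optical Analyzers

### A. Definitions

A dual-rail qubit in state $|x\rangle$, $x\in\{0,1\}$, is one photon in rail $x$ of two. A *static analyzer* sends $n$ qubits and an ancilla state through a fixed, lossless, passive interferometer, and counts the photons in every output mode. The ancilla is arbitrary and may include vacuum modes. We write $N$ for an upper bound on the total number of photons, including the $n$ inputs.

Each detection pattern $m$ defines a POVM element $E_m$ on the qubits. The pattern is a *success* if $E_m$ is proportional to the projector onto one state of the target basis. As in [5,7], we evaluate the success probability on a maximally mixed input:

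$$P=2^{-n}\sum_{m\ \mathrm{success}}\operatorname{tr}E_m,\qquad \epsilon=1-P.$$

For the $n$-fusion, the target states are $(|x\rangle\pm|\bar x\rangle)/\sqrt2$, where $\bar x$ is the bitwise complement of $x\in\{0,1\}^n$.

Let $D_i$ be the set of detectors that light from qubit $i$ can reach. An analyzer is *$\Delta$-local* if each $D_i$ meets at most $\Delta$ of the other sets. The circuits of [1,3,7] are 2-local, and those of [5] are 6-local. Locality places no restriction on the entanglement of the ancilla.

### B. Hadamard multiports

Label $L=2^\ell$ modes by $\mathbb F_2^\ell$. The multiport $H_L$ sends mode $g$ to detector $d$ with amplitude $(-1)^{d\cdot g}/\sqrt L$. For $z\subset\mathbb F_2^\ell$, let $|z\rangle$ have one photon in each mode of $z$ and none elsewhere. Translating the inputs by $g$ multiplies the creation operator of detector $d$ by $(-1)^{d\cdot g}$. Hence

$$\langle m|H_L|z+g\rangle=(-1)^{\sum_d m_d\,(d\cdot g)}\,\langle m|H_L|z\rangle. \tag{1}$$

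Translated inputs thus have the same detection amplitudes up to a known sign. This is the mechanism behind [8,9].

## III. Ancilla-Assisted Stabilizer Measurements

### A. The interferometer

Fix $k\ge1$ and a power of two $L\ge k+1$. Each of the $2n$ rails enters port $0$ of its own copy of $H_L$, and the other ports carry the ancilla. This analyzer is 0-local.

Choose sets $z_0,\dots,z_k$ of nonzero ports such that $|z_j|=j$ and $z_{j+1}$ is a translate of $z_j\cup\{0\}$. Appendix A shows that such sets exist.

**Example 1**—For $k=3$, take $z_0=\emptyset$, $z_1=\{01\}$, $z_2=\{10,11\}$ and $z_3=\{01,10,11\}$.

We use the $nk$-photon ancilla

$$|\alpha\rangle=\sum_{j\in\{0,\dots,k\}^n}c_j\bigotimes_{i=1}^n|z_{j_i}\rangle\,|z_{k-j_i}\rangle ,$$

in which $z_{j_i}$ accompanies rail 1 of qubit $i$ and $z_{k-j_i}$ accompanies rail 0. Let $t_i$ be the number of photons detected behind rail 1 of qubit $i$. By Appendix A, the amplitude of pattern $m$ on input $x$ is

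$$B(m)\,(-1)^{b(m)\cdot x}\,c_{t-x}. \tag{2}$$

Here $b(m)\in\mathbb F_2^n$ is known from the pattern, and $\sum|B(m)|^2=1$ over the patterns with any given $t$. The difference $t-x$ is taken in $\mathbb Z^n$, and $c$ vanishes outside $\{0,\dots,k\}^n$.

### B. The ancilla state

Every stabilizer basis consists of the Pauli images of a state

$$|\psi\rangle=2^{-r/2}\sum_{u\in V}\gamma(u)|u\rangle ,$$

where $V\subset\mathbb F_2^n$ is a subspace and $|\gamma(u)|=1$ [16]. We call $r=\dim V$ the *$X$-rank*. It is the rank of the $x$-part of the stabilizer tableau. The GHZ basis has $V=\{0\cdots0,1\cdots1\}$, $\gamma=1$ and $r=1$.

Define

$$\theta=\frac{\pi}{k+2},\qquad f(j)=\sqrt{\tfrac{2}{k+2}}\,\sin[(j+1)\theta]\quad(0\le j\le k),$$

with $f=0$ elsewhere. Then $p(j)=\prod_i f(j_i)^2$ is a probability distribution on $\mathbb Z^n$. For a threshold $\tau>0$ and a string $a\in\mathbb F_2^n$, let

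$$\Omega_{\tau,a}=\{j:\ p(j)>\tau,\ \ j\bmod 2\in a\oplus V\}.$$

When this set is nonempty, we take

$$c_j=|\Omega_{\tau,a}|^{-1/2}\;\overline{\gamma(j\oplus a)}\qquad\text{for } j\in\Omega_{\tau,a}, \tag{3}$$

and $c_j=0$ otherwise. Integer vectors are reduced modulo 2 wherever they appear in $\oplus$.

*Decoding rule*—Accept the pattern if $p(t-x)>\tau$ for every $x\in t\oplus a\oplus V$.

For an accepted pattern, Eqs. (2) and (3) give a Kraus operator proportional to $\langle\psi|X^{t\oplus a}Z^{b(m)}$. This is an exact projection onto a known basis state.

### C. Multi-qubit fusion

**Result 1**—For all $n\ge2$ and $k\ge1$, some choice of $(\tau,a)$ gives an $n$-fusion with $nk$ ancilla photons and

$$P\ \ge\ e^{-w}\cos^n\theta\ \ge\ e^{-w-w^2/2}\ \ge\ 1-w,\qquad w=\sqrt n\tan\theta\le\frac{3\sqrt{3n}}{k+2}. \tag{4}$$

In particular, $O(n^{3/2}/\epsilon)$ photons suffice for failure probability $\epsilon$. The proof is in Appendix B.

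The reason for the gain is geometric. The inputs $x$ and $\bar x$ give the same counts when their ancilla labels differ by $\pm1$ in every coordinate. The fusion succeeds when this random step stays inside $\Omega_{\tau,a}$. If the set is a cube, each coordinate leaves it with probability about $1/k$, and these risks add up to $n/k$. For a level set of $p$, the coordinates change $\ln p$ with random signs, so the total change is only of order $\sqrt n/k$.

A rejected pattern projects onto a single computational basis state. The circuit therefore has the same two modes of action as the $n$-fusion of [1]: a GHZ projection on success, and Pauli-$Z$ measurements on failure. The graph rules given there apply, up to known Pauli corrections.

**Example 2**—A uniform $p$ gives the KLM value $(1+1/k)^{-n}$. For $n=100$, reaching $P\ge1/2$ then takes $k=144$, whereas Eq. (4) guarantees it with $k=56$. For $n=10^4$, the corresponding values are $14427$ and $575$.

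### D. General stabilizer measurements

**Result 2**—For every $n$-qubit stabilizer basis of $X$-rank $r\ge1$ and every $k\ge1$, some choice of $(\tau,a)$ gives

$$\epsilon\le\frac{7\sqrt{rn}}{k+2}. \tag{5}$$

The proof is also in Appendix B. The interferometer is the same for every basis; only the ancilla changes. Single-qubit gates are deterministic, so they may first be used to minimize $r$.

## IV. Limits on Local Analyzers

Divide the qubits into $r$ groups of at least two, and consider a GHZ measurement on every group. This measurement has $X$-rank $r$. The $n$-fusion is the case $r=1$.

Call a nonempty set $I$ of qubits *separated* if the sets $D_i$, $i\in I$, are pairwise disjoint and $I$ contains no whole group. Let $\nu=|I|$, and let $\mu$ be the largest number of qubits of $I$ in any one group.

**Result 3**—Every static analyzer for this measurement with at most $N$ photons and a separated set $I$ satisfies

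$$\epsilon\ \ge\ \frac1{8\pi}\min\Big\{1,\ \frac{\nu^2}{2N\sqrt\mu}\Big\},\qquad P\ \le\ 4\exp\Big(-\frac{\nu^3}{512N^2}\Big). \tag{6}$$

For $r=1$ there is also an approximate version. Assign any GHZ state $|G_m\rangle$ to each pattern, and define the mean fidelity $F=2^{-n}\sum_m\langle G_m|E_m|G_m\rangle$. Then

$$\sqrt{1-F}\ \ge\ \frac1{16\pi}\min\Big\{1,\ \frac{\nu^{3/2}}{2N}\Big\}. \tag{7}$$

The proof is in Appendix C. It uses the fact that a GHZ projection cannot tell a product state on $I$ from the state with all Bloch vectors reversed. The photon counts can tell them apart, and this is easiest to see after most of the recorded photons are discarded at random.

Every $\Delta$-local analyzer has a separated set with $\nu\ge n/(2\Delta+2)$. To find one, choose $n/(\Delta+1)$ or more qubits with disjoint detector sets greedily, and remove one qubit from each group that was chosen entirely.

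**Result 4**—Fix $\Delta\ge2$. For $N\ge n\ge2$, let $P^*$ be the supremum of $P$ over $\Delta$-local static $n$-fusions with at most $N$ photons. Then

$$-\ln P^*=\Theta(\kappa+\kappa^2),\qquad \kappa=n^{3/2}/N, \tag{8}$$

with constants that depend only on $\Delta$.

For the upper bound on $-\ln P^*$ when $N\ge2n$, take $k=\lfloor N/n\rfloor-1$ in Eq. (4), so that $w\le3\sqrt3\,\kappa$. When $N<2n$, we have $\kappa^2>n/4$, and the circuit with $P=2^{1-n}$ suffices. For the lower bound, put $\mu=\nu$ in Eq. (6). Use its first inequality with $-\ln P\ge\epsilon$ when $\nu^{3/2}/N\le40$, and its second inequality otherwise. This proves Eq. (8).

For $r$ groups of equal size, $\mu\le n/r$. Equations (5) and (6) then show that the optimal failure probability of a $\Delta$-local analyzer is $\Theta(\min\{1,r^{1/2}n^{3/2}/N\})$. So the dependence on $r$ in Result 2 is also optimal in this class. In particular, $n/2$ simultaneous Bell measurements need order $n^2/\epsilon$ photons, even with a shared ancilla.

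## V. Ancilla-Free Fusion with Feed-Forward

We now remove the ancilla, and let the routing of undetected rails depend on earlier detections. The building block is the multiport $H_4$ of [5,6].

Two photons entering different ports of $H_4$ reach different detectors with probability $1/2$. This outcome identifies the occupied ports up to complement. Otherwise the photons bunch, and the ports are not identified. We keep the undetected rails of qubits that have already been fused, and spend one of them on a second attempt after each bunched outcome.

**Result 5**—For every $n\ge2$, there is an exact $n$-fusion with feed-forward and no ancilla photons such that

$$P\ \ge\ \tfrac49\,(9/32)^{n/3}\ >\ \tfrac49\,(0.655)^n .$$

Appendix D gives the procedure and the proof.

## VI. Summary

We have reduced the photon cost of an exact, near-deterministic, static $n$-fusion from order $n^2$ to order $n^{3/2}$, and extended the circuit to all stabilizer measurements. For local analyzers, Eq. (8) gives the optimal trade-off at every photon number, up to constant factors in $\ln P$.

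Three limitations remain. We count the photons that the measurement consumes, but not the cost of preparing the highly entangled ancilla or the effect of loss. The lower bounds are weak for interferometers in which almost every pair of qubits shares a detector, and we do not know whether these can do better. Finally, Result 5 needs feed-forward, so it does not improve the static ancilla-free figures of [5].

## Appendix A: Derivation of the detection amplitudes

Put $z_0=\emptyset$. For $j<k$, the set $z_j\cup\{0\}$ has $j+1<L$ elements, so we can pick a port $g_j$ outside it. Define $z_{j+1}=(z_j\cup\{0\})+g_j$. This set has $j+1$ elements and does not contain $0$.

Consider one multiport with $y\in\{0,1\}$ photons in port $0$ and ancilla $|z_j\rangle$. A pattern $m$ with $t$ photons can arise only from $(y,j)=(0,t)$ or $(1,t-1)$. For $1\le t\le k$, these two inputs are translates of each other. For $t=0$ and $t=k+1$, only one of them exists. By Eq. (1), the amplitude in all cases has the form

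$$\delta_{j+y,t}\;\sigma(m)^y A(m),\qquad \sigma(m)=\pm1.$$

Unitarity gives $\sum_{|m|=t}|A(m)|^2=1$.

For qubit $i$, the multiport of rail 1 has $y=x_i$ and counts $t_i=j_i+x_i$ photons. The multiport of rail 0 has $y=1-x_i$ and counts $k+1-t_i$ photons. Both counts select the single label $j_i=t_i-x_i$. Multiplying the $2n$ amplitudes gives Eq. (2).

## Appendix B: Derivation of the success probabilities

### 1. Averaging over the threshold

Let $P_{\tau,a}$ be the acceptance probability with ancilla (3). By Eq. (2), the counts are distributed as $t=j+x$, with $j$ uniform on $\Omega_{\tau,a}$ and $x$ uniform on $\{0,1\}^n$. Since $t\oplus a\oplus V=x\oplus V$, the pattern is accepted exactly when $\min_{u\in V}p(t-(x\oplus u))>\tau$. The term $u=0$ of this condition is $p(j)>\tau$.

Multiply $P_{\tau,a}$ by $|\Omega_{\tau,a}|$, sum over the cosets of $V$, and integrate over $\tau$:

$$\bar P:=\sum_{a}\int_0^\infty|\Omega_{\tau,a}|\,P_{\tau,a}\,d\tau=2^{-n}\sum_{x,t}\ \min_{u\in V}\,p\big(t-(x\oplus u)\big). \tag{B1}$$

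The weights satisfy $\sum_a\int|\Omega_{\tau,a}|\,d\tau=\sum_jp(j)=1$. Hence some $(\tau,a)$ has $P_{\tau,a}\ge\bar P$.

Write $f_t=f(t)$. For $0\le t\le k$ we have $f_{t-1}+f_{t+1}=2f_t\cos\theta$, and also $\sum_t f_t^2=1$. Therefore

$$\sum_t f_tf_{t-1}=\cos\theta,\qquad \sum_t(f_t-f_{t-1})^2=2(1-\cos\theta)\le\theta^2. \tag{B2}$$

### 2. Proof of Result 1

Here Eq. (B1) takes the minimum of $p(t-x)$ and $p(t-\bar x)$. It vanishes unless every $t_i$ lies in $\{1,\dots,k\}$. Using $\min(\alpha^2,\beta^2)=\alpha\beta\,e^{-|\ln(\alpha/\beta)|}$, we obtain

$$\bar P=\cos^n\theta\ \ \mathbb E\,e^{-|W|},\qquad W=\sum_i(-1)^{x_i}\ln\frac{f_{t_i}}{f_{t_i-1}} .$$

In this expectation, $x$ is uniform and the $t_i$ are independent with law $f_tf_{t-1}/\cos\theta$. The terms of $W$ are independent and have mean zero.

The inequality $|v|\le2|\sinh(v/2)|$ gives $\alpha\beta\ln^2(\alpha/\beta)\le(\alpha-\beta)^2$. With Eq. (B2),

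$$\mathbb E W^2\le\frac{2n(1-\cos\theta)}{\cos\theta}\le n\tan^2\theta=w^2 .$$

Jensen's inequality now gives $\mathbb E e^{-|W|}\ge e^{-\mathbb E|W|}\ge e^{-w}$, which is the first bound in Eq. (4).

The second bound follows from $\cos\theta=(1+\tan^2\theta)^{-1/2}\ge e^{-(\tan^2\theta)/2}$. The third follows from $\ln(1-w)\le-w-w^2/2$ for $w<1$, and is trivial otherwise. Finally, convexity gives $\tan\theta\le3\sqrt3\,\theta/\pi$ on $[0,\pi/3]$.

### 3. Proof of Result 2

For $0\le t\le k+1$, put

$$q(t)=\frac{f_t^2+f_{t-1}^2}{2},\qquad \rho(t)=\frac{f_t^2-f_{t-1}^2}{f_t^2+f_{t-1}^2}.$$

Then $q$ is a probability distribution, and $f_{t-x}^2=q(t)[1+(-1)^x\rho(t)]$ for $x\in\{0,1\}$. Draw the $t_i$ independently from $q$, and write $\rho_i=\rho(t_i)$ and $R^2=\sum_i\rho_i^2$. Equation (B1) becomes

$$\bar P=\mathbb E_t\,\mathbb E_x\min_{u\in V}\prod_i\big[1+(-1)^{x_i+u_i}\rho_i\big].$$

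Suppose first that $R\le1/2$. Since $1+v\ge e^{v-v^2}$ for $v\ge-1/2$, the product is at least $1+Y_u-R^2$, where $Y_u=\sum_i(-1)^{x_i+u_i}\rho_i$.

Each of the $2^r$ variables $Y_u$ obeys $\mathbb E_xe^{\lambda Y_u}\le e^{\lambda^2R^2/2}$ for all real $\lambda$. The standard bound on sub-Gaussian maxima gives $\mathbb E_x\max_u(-Y_u)\le R\sqrt{2r\ln2}$. The inner expectation is therefore at least

$$1-\big(1+\sqrt{2r\ln2}\big)R .$$

For $R>1/2$ this expression is negative, so the bound holds in that case too. By Eq. (B2),

$$\mathbb E R^2=n\sum_t\frac{(f_t^2-f_{t-1}^2)^2}{2(f_t^2+f_{t-1}^2)}\le n\sum_t(f_t-f_{t-1})^2\le n\theta^2 .$$

Thus $1-\bar P\le(1+\sqrt{2r\ln2})\sqrt n\,\theta\le7\sqrt{rn}/(k+2)$.

## Appendix C: Derivation of the bounds on local analyzers

### 1. Test states

Fix $i\in I$. A lone photon in this qubit reaches detector $d\in D_i$ according to a rank-one effect $\frac12\lambda_d(\mathbb 1+\vec v_d\cdot\vec\sigma)$, with $|\vec v_d|=1$ and $\sum_d\lambda_d=2$.

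For a unit vector $\vec e$, give detector $d$ the sign of $\vec v_d\cdot\vec e$, breaking ties arbitrarily. Prepare the qubit with Bloch vector $s_i\vec e$, where $s_i=\pm1$ is uniform. The product of $s_i$ with the sign of the detector that fires has mean

$$\beta_i=\tfrac12\sum_d\lambda_d\,|\vec v_d\cdot\vec e\,|.$$

The average of $\beta_i$ over the sphere is $1/2$, so we can fix $\vec e=\vec e_i$ with $\beta_i\ge1/2$.

Prepare the qubits of $I$ independently in this way, and let the others be maximally mixed. The overall input is then maximally mixed, so the analyzer succeeds with probability $P$.

The reduced state of a GHZ state on a nonempty proper subset of its qubits is an equal mixture of two product states with opposite Bloch vectors. Consequently:

(S) For a successful $m$, the probability $\Pr[s,m]$ is unchanged when all the $s_i$ in any one group are reversed.

### 2. Thinning the record

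Keep each recorded photon independently with probability $\eta$. If exactly one photon remains in $D_i$, let $\zeta_i$ be the sign of its detector. Otherwise let $\zeta_i=\pm1$ be a fresh fair coin. Put $\xi_i=s_i\zeta_i$.

**Claim**—There are random integers $M_i\ge0$, $i\in I$, with two properties. First, $|M|=\sum_iM_i$ is stochastically dominated by a binomial variable with parameters $(N,\eta)$. Second, given $M$, the $\xi_i$ are independent, with means $\chi_i=\eta\beta_i\,\mathbf 1[M_i=0]$.

*Proof.* Thinning is equivalent to uniform loss before the detectors. Uniform loss commutes with the interferometer, so we may apply it at the input. The photon of qubit $i$ then survives ($y_i=1$) with probability $\eta$, independently of everything else.

Consider the space of input modes that the interferometer maps onto $D_i$. These spaces are mutually orthogonal, and the $i$th contains both rails of qubit $i$. Let $\mathcal R_i$ be the orthogonal complement of those two rails within it. Then $\mathcal R_i$ is orthogonal to the rails of every qubit in $I$.

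Let $M_i$ be the number of surviving photons in $\mathcal R_i$. It is independent of $s$ and $y$, and the first property is immediate. The detectors in $D_i$ count $M_i+y_i$ photons in total. So, for fixed $y$, measuring $M$ in advance does not change the detection statistics.

Condition on $M$ and $y$. There are three cases.

- If $y_i=0$, then $s_i$ is independent of the record and of the other variables. So $\xi_i$ is an independent fair coin.
- If $y_i=1$ and $M_i\ge1$, then $\zeta_i$ is a fresh coin. So $\xi_i$ is again an independent fair coin.
- If $y_i=1$ and $M_i=0$, the modes leading to $D_i$ hold only the test photon, in a product state with all other modes. So $\xi_i$ is independent of the rest and has mean $\beta_i$.

Averaging over the independent $y_i$ proves the Claim. ∎

### 3. The failure probability

Let $T_l$ be the sum of the $\xi_i$ in group $l$. Put

$$\omega=\mu^{-1/2},\qquad \eta=\min\Big\{\frac{\sqrt\mu}{\nu},\ \frac{\nu}{2N}\Big\},\qquad \Psi=1-\prod_{l=1}^r(1-\sin\omega T_l).$$

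By (S), the successful patterns contribute zero to $\mathbb E\Psi$. Since $\Psi\le1$, we have $\epsilon\ge\mathbb E\Psi$.

By the Claim,

$$\mathbb E[e^{\mathrm i\omega T_l}\mid M]=\prod_i(\cos\omega+\mathrm i\chi_i\sin\omega),$$

where the product has at most $\mu$ factors. Its modulus is at least $(1-\omega^2/2)^\mu\ge1/2$. Its argument is $\Phi=\sum_i\arctan(\chi_i\tan\omega)$. By concavity of the arctangent, and because $\chi_i\le\eta\le\mu^{-1/2}$,

$$\omega\sum_i\chi_i\ \le\ \Phi\ \le\ \sqrt\mu\,\tan(\mu^{-1/2})\ \le\ \tan1\ <\ \frac\pi2 .$$

Hence $e_l:=\mathbb E[\sin\omega T_l\mid M]\ge\Phi/\pi\ge0$. Let $\nu_0\ge\nu-|M|$ be the number of indices with $M_i=0$. Using $\beta_i\ge1/2$,

$$\sum_le_l\ \ge\ \Sigma:=\frac{\eta\,\nu_0}{2\pi\sqrt\mu},\qquad 0\le\Sigma\le\frac1{2\pi}.$$

The groups are independent given $M$, so

$$\mathbb E[\Psi\mid M]=1-\prod_l(1-e_l)\ge1-e^{-\Sigma}\ge\Sigma/2 .$$

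Since $\mathbb E|M|\le\eta N\le\nu/2$, we conclude that

$$\mathbb E\Psi\ \ge\ \frac{\eta\,\nu}{8\pi\sqrt\mu}=\frac1{8\pi}\min\Big\{1,\ \frac{\nu^2}{2N\sqrt\mu}\Big\}. \tag{C1}$$

This is the first inequality of Eq. (6).

### 4. The exponential bound

Now take $\eta=\nu/(4N)$ and $T=\sum_i\xi_i$. By (S), $T$ is symmetric about zero on the success event, so $P\le2\Pr[T\le0]$.

Chernoff's bound gives $\Pr[\,|M|>\nu/2\,]\le e^{-\nu/12}$. When $|M|\le\nu/2$, we have $\mathbb E[T\mid M]\ge\eta\nu/4$, and Hoeffding's inequality gives

$$\Pr[T\le0\mid M]\le e^{-\eta^2\nu/32}=e^{-\nu^3/(512N^2)} .$$

Because $\nu\le N$, the Chernoff term is at most this value too. This proves the second inequality of Eq. (6).

### 5. Approximate measurements

For $r=1$ we have $\mu=\nu$ and $\Psi=\sin\omega T$. The derivation of Eq. (C1) did not use exactness.

Let $\varrho_m=E_m/\operatorname{tr}E_m$ and $F_m=\langle G_m|\varrho_m|G_m\rangle$. Given $m$, the signs $s$ are distributed as the outcome of measuring $\varrho_m$ along the axes $\vec e_i$. The function $\mathbb E[\Psi\mid s,m]$ is odd in $s$ and bounded by 1. Its mean would therefore vanish if $\varrho_m$ were replaced by $|G_m\rangle\langle G_m|$. Thus

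$$\mathbb E[\Psi\mid m]\le\big\|\varrho_m-|G_m\rangle\langle G_m|\big\|_1\le2\sqrt{1-F_m}.$$

Averaging over $m$ gives $\mathbb E\Psi\le2\sqrt{1-F}$. With Eq. (C1), this proves Eq. (7).

## Appendix D: Derivation of the feed-forward bound

Send two photons into ports $g\ne h$ of $H_4$. They reach the same detector with total probability $1/2$. They reach detectors $d\ne d'$ with amplitude

$$\pm\tfrac14\big[1+(-1)^{(d+d')\cdot(g+h)}\big].$$

An outcome of the second kind determines $g+h$, and hence the pair $\{g,h\}$ up to complement. The complementary pair is a translate of $\{g,h\}$. By Eq. (1), the two pairs have equal amplitudes up to a known sign for every outcome.

We maintain the following invariant. The Kraus operator on the qubits processed so far is proportional to

$$|v_0\rangle\langle x|\pm|v_1\rangle\langle\bar x|,$$

with $x$ and the sign known. The Fock states $v_0$ and $v_1$ live on $2S$ undetected rails. Of these, $S$ rails ("type 0") hold one photon in $v_0$ and none in $v_1$, and $S$ rails ("type 1") do the opposite. We call the two terms branch 0 and branch 1. The first qubit alone satisfies the invariant with $S=1$.

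Each round needs $S\ge1$ and processes three new qubits.

1. Send one type-0 rail, and one rail of each new qubit, into $H_4$. Fail unless two photons are detected. Two photons arrive when one of the three new rails is occupied in branch 0, or when two are occupied in branch 1. This has probability $3/8$.
2. Suppose the photons reach different detectors. The three new bits are then known in each branch, and they are complementary. The three unused rails are two of type 0 and one of type 1, so $S\to S+1$. This case has overall probability $3/16$.
3. Suppose the photons bunch. The three unused rails then hold two photons in branch 0 and one photon in branch 1. Send them, with one type-1 rail, into a second $H_4$, which receives two photons in either branch. Fail if these bunch. Otherwise the three bits are determined as in step 2, and $S\to S-1$. This case has overall probability $3/32$.

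In steps 2 and 3, the two branches occupy complementary ports of every multiport used. The invariant is therefore preserved.

Write $n=3J+1+e$ with $e\in\{0,1,2\}$. Each of the $J$ rounds succeeds with probability $9/32$. Conditioned on success, $S$ is a random walk that steps up with probability $2/3$. Started from $S=1$, such a walk never reaches $0$ with probability $1/2$.

For each of the last $e$ qubits, mix one of its rails with a type-0 rail on a balanced beam splitter, and require exactly one detection. This has probability $1/2$ and preserves the invariant and $S$.

Finally, pair each remaining type-0 rail with a type-1 rail on a balanced beam splitter. Each pair gives one detection and contributes only a known sign. The resulting Kraus operator is proportional to $\langle x|\pm\langle\bar x|$, and

$$P\ \ge\ 2^{-1-e}\,(9/32)^{J}\ \ge\ \tfrac49\,(9/32)^{n/3}.$$

This proves Result 5.
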